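# Degeneracy, segregation and tunnelling in one-dimensional bosonic mixtures with any number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N_A$ bosons of one species and $N_B$ of another in a one-dimensional trap, with contact interactions. For infinite inter-species repulsion and vanishing or attractive intra-species interactions, we prove that every ground state is completely segregated. This holds for all atom numbers, all masses and a wide class of traps. In symmetric traps the ground level is then exactly two-fold degenerate. For equal masses in a parabolic trap, we extend this result to weak and to strong equal intra-species repulsions, and to every finite repulsion for one impurity among up to seven bosons. We also bound the splitting of the doublet at large inter-species coupling $g$. For one impurity it is $g^{-N_A+o(1)}$. For two ideal gases its exponent grows only linearly with the atom number, whereas counting pair exchanges would give $N_AN_B$. The reason is that the species can pass through each other in a single collision of all the atoms.

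## I. Introduction

Strong repulsion prevents atoms in one dimension from exchanging places. In a mixture, each ordering of the species then becomes a separate quantum system, and the degeneracy of the ground state is decided by a competition between orderings. When all couplings are infinite, all orderings have the same energy [1]. When only the inter-species coupling is infinite, the regime known as composite fermionization [2], their energies differ and are usually not known.

García-March *et al.* [3] studied two identical bosons and a third atom in a parabolic trap. They found a two-fold degenerate ground state when only the inter-species coupling diverges, and a three-fold one when both couplings do. They also found that the limiting state depends on how the couplings are increased. The three-atom limits were solved analytically by Zinner *et al.* [4], and four-atom energies have recently been obtained exactly [5].

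For larger systems, Dehkharghani *et al.* [6] found completely segregated ground states in calculations with up to ten atoms; see also Ref. [7] for one impurity. They argued that this holds for all atom numbers and traps, because the segregated orderings occupy the largest volume of configuration space. However, a larger volume does not by itself imply a lower energy, and the regions to be compared are not nested. For one impurity in an ideal gas in a parabolic trap, a non-strict comparison follows from Slepian's inequality [8]. We know of no proof for general mixtures. The ferromagnetism theorem of Ref. [9] concerns species-independent interactions, and spin-chain descriptions [10–12] require all couplings to be strong.

Here we prove the statement of Ref. [6], with strict inequalities. We also allow unequal masses, different traps for the two species, and attractive intra-species interactions. We then treat intra-species repulsion, for which segregation can fail, and bound the rate at which the degeneracy is approached.

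Section II introduces the Hamiltonian and its ordering sectors. Section III determines the degeneracy in three regimes. Section IV deals with protocols and with the splitting of the doublet, and Sec. V gives our conclusions. The splitting estimates are proved in the appendices.

## II. Hamiltonian of the system

Let $x_i$ and $y_j$ be the coordinates of the A and B atoms, with $N_A,N_B\ge1$ and $n=N_A+N_B$. With $\hbar=1$,

$$
\begin{aligned}
H={}&\sum_i\Big[-\frac{\partial_{x_i}^2}{2m_A}+V_A(x_i)\Big]+\sum_j\Big[-\frac{\partial_{y_j}^2}{2m_B}+V_B(y_j)\Big]\\
&+g_A\sum_{i<i'}\delta(x_i-x_{i'})+g_B\sum_{j<j'}\delta(y_j-y_{j'})+g\sum_{i,j}\delta(x_i-y_j).
\end{aligned}\tag{1}
$$

Wavefunctions are symmetric within each species. We assume that each trap $V\ge0$ is $C^2$, grows at least linearly, and satisfies $|V'|+|V''|\le C(1+V)$. This includes all confining polynomials, such as asymmetric multi-well traps. By the *parabolic case* we mean $m_A=m_B=1$ and $V_A=V_B=x^2/2$.

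### A. Ordering sectors

For $g=\infty$ the wavefunction vanishes whenever $x_i=y_j$. The Hamiltonian splits into sectors labelled by words $w$, such as $ABBA$, which list the species from left to right. We call $A^{N_A}B^{N_B}$ and $B^{N_B}A^{N_A}$ the *segregated* words.

By Bose symmetry, each sector is a problem in the chamber $\mathcal C=\{z_1<\dots<z_n\}$. Put $u_j=z_{j+1}-z_j$, and let $F_j$ be the face $u_j=0$. This face carries a coupling $c_j$, equal to $g_A$, $g_B$ or $\infty$ according to the two atoms that meet there. In the parabolic case the energy of a real function is

$$
q(\psi,\psi)+\sum_{j:\,c_j<\infty}\frac{c_j}{2\sqrt2}\int_{F_j}\psi^2,\qquad
q(\psi,\chi)=\frac12\int_{\mathcal C}\big(\nabla\psi\cdot\nabla\chi+|z|^2\psi\chi\big),\tag{2}
$$

with $\psi=0$ on the faces where $c_j=\infty$.

### B. Ground states of the sectors

We use three standard facts, valid for general masses and traps.

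1. Each sector has a unique ground state. By the maximum principle and Hopf's lemma, it is positive in $\mathcal C$ and on the interior of every face with finite coupling.
2. Its energy $E(w)$ is real analytic in the finite couplings.
3. Replacing a finite $c_j$ by $\infty$ raises the energy strictly. This follows from the first fact.

The degeneracy of the ground level of $H$ is therefore the number of words that minimize $E(w)$.

## III. Degeneracy for infinite inter-species repulsion

Throughout this section $g=\infty$.

### A. Vanishing or attractive intra-species interactions

**Theorem 1.** *Let $g_A\le0$ and let $g_B$ be finite. For all atom numbers, masses and traps as above, the A atoms form a single block in every minimizing word. If also $g_B\le0$, only the segregated words can be minimizing. The ground level is then at most two-fold degenerate, and exactly two-fold if both traps are even.*

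*Proof.* Let the A atoms in $w$ form $r\ge2$ blocks, of sizes $a_1,\dots,a_r$. The ordered B positions cut the line into $N_B+1$ slots. Let $I_l(y)$ be the open slot occupied by block $l$, and let $w_l$ be the word with all A atoms in that slot. With $\theta_l=a_l/N_A$, we shall prove

$$
E(w)>\sum_l\theta_l\,E(w_l).\tag{3}
$$

This shows that $w$ is not minimizing. The remaining statements follow by exchanging the species and using parity.

*Step 1: a Hölder inequality.* Let $\Lambda$ be the set of $y\in\mathbb R^{N_B}$ for which all $r$ slots are nonempty. Define two kinds of open sets, both with $y\in\Lambda$:

- In $\Omega$, the first $a_1$ A atoms lie in $I_1(y)$, the next $a_2$ in $I_2(y)$, and so on.
- In $\Omega_l$, all A atoms lie in $I_l(y)$.

The connected components of each set are relabelled copies of one another. On each component the Dirichlet ground state is positive and unique, hence symmetric within the blocks. The lowest energy on $\Omega$ is thus $E(w)$. The lowest energy $\tilde E_l$ on $\Omega_l$ is that of $w_l$, with infinite coupling on each BB face where $w$ has another A block.

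We claim that, for confining potentials $V_l$ used in place of $V_B$,

$$
V_B=\sum_l\theta_lV_l\quad\Longrightarrow\quad E(w)\ge\sum_l\theta_l\,\tilde E_l[V_l].\tag{4}
$$

First replace the intra-species delta functions by a normalized Gaussian $U_\eta$ of width $\eta$. The Feynman–Kac formula expresses the trace $Z_\Omega$ of $e^{-TH}$ on $L^2(\Omega)$ as an integral over Brownian loops that stay in $\Omega$.

Since $U_\eta$ is positive definite, there is a centred Gaussian field $\xi$ on single-atom loops with covariance

$$
\Gamma(x,x')=|g_A|\int_0^TU_\eta\big(x(t)-x'(t)\big)\,dt .
$$

Its variance $\kappa=|g_A|\,T\,U_\eta(0)$ does not depend on the loop. The AA weight therefore has the Hubbard–Stratonovich form

$$
\exp\sum_{i<i'}\Gamma(x_i,x_{i'})=\mathbb E_\xi\prod_ie^{\xi(x_i)-\kappa/2}.
$$

Given $\xi$ and the B loops $Y$, the A loops are independent. Let $p_l(Y,\xi)\ge0$ be the integral of $e^{\xi(x)-\kappa/2-\int V_A(x)dt}$ over one A loop that stays in $I_l(Y(t))$. Let $\nu$ be the positive measure on B loops in $\Lambda$, including their mutual interaction but not their trap. Then

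$$
Z_\Omega=\mathbb E_\xi\int d\nu(Y)\prod_l\Big[p_l^{N_A}\,e^{-\sum_j\int V_l(Y_j)dt}\Big]^{\theta_l}\le\prod_lZ_{\Omega_l}[V_l]^{\theta_l},
$$

by Hölder's inequality. Applying $-T^{-1}\ln$ and letting $T\to\infty$ gives (4) for $\eta>0$. Finally,

$$
\Big|\int(U_\eta-\delta)(x_i-x_{i'})\,\psi^2\Big|\le C\eta^{1/2}\|\psi\|_{H^1}^2,
$$

and likewise for B pairs. The lowest energies therefore converge as $\eta\to0$, which proves (4).

*Step 2: strictness when an occupied slot lies between two B atoms.* Choose $l$ corresponding to any other occupied slot. In $\tilde E_l$, a face of coupling $g_B<\infty$ has become impenetrable, so $\tilde E_l>E(w_l)$. All other terms obey $\tilde E_{l'}\ge E(w_{l'})$. Equation (4) with every $V_l=V_B$ gives (3).

*Step 3: strictness when only the two outer slots are occupied.* Now $w_1=A^{N_A}B^{N_B}$, $w_2=B^{N_B}A^{N_A}$ and $\tilde E_l=E(w_l)$. Define the ground-state averages

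$$
P_1=\Big\langle\sum_jV_B'(y_j)\Big\rangle_{w_1},\qquad P_2=-\Big\langle\sum_jV_B'(y_j)\Big\rangle_{w_2}.
$$

These are the pressures between the two species, and both are strictly positive. To see this, let $e(s)$ be the lowest energy on $\{\max_i x_i<\min_j y_j+s\}$. Translating the B atoms and using perturbation theory gives

$$
e(s)=e(0)-sP_1+O(s^2).
$$

For $s>0$, this domain contains one obtained by pushing a small smooth patch of the original boundary outwards by a distance proportional to $s$. The normal derivative of the ground state is nonzero there, by Hopf's lemma. Hadamard's variation formula then gives $e(s)\le e(0)-cs$ for small $s$, with $c>0$. Hence $P_1>0$, and the same argument gives $P_2>0$.

Now apply (4) with $V_1=V_B+\epsilon\theta_2V_B'$ and $V_2=V_B-\epsilon\theta_1V_B'$. These perturbations are relatively form bounded, and the eigenvalues are simple. Thus

$$
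E(w)\ge\theta_1E(w_1)+\theta_2E(w_2)+\epsilon\,\theta_1\theta_2(P_1+P_2)-O(\epsilon^2).
$$

A small $\epsilon>0$ gives (3). ∎

By continuity, the minimizing words remain segregated for sufficiently small positive $g_A$ and $g_B$.

### B. Arbitrary intra-species interactions with one impurity

From now on we work in the parabolic case. For $N_B=1$, let $E_k$ be the energy of $A^kBA^{N_A-k}$. Parity gives $E_k=E_{N_A-k}$.

**Theorem 2.** *For every $N_A$ and every finite $g_A$, one has $E_k>E_0$ whenever $1\le k\le\min(3,N_A-1)$. In particular, for $N_A\le7$ the ground level is exactly two-fold degenerate at every finite $g_A$, with the impurity at one edge.*

The proof uses polarization, or two-point rearrangement. Siudeja [13] used this technique to exchange boundary conditions on two sides of a triangle. Here it applies because reversing a group of three or four atoms about its centre of mass is a reflection in a hyperplane.

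**Lemma.** *Let $k\in\{2,3\}$ and $n\ge k+2$. Suppose that $c_1<\infty$ and $c_k=c_{k+1}=\infty$. Exchanging $c_1$ and $c_k$ strictly lowers the lowest energy of (2).*

*Proof.* Let $R$ be the mean of $z_1,\dots,z_{k+1}$. Define $\sigma$ by $z_i\mapsto2R-z_{k+2-i}$ for $i\le k+1$, leaving the other coordinates fixed. This map is orthogonal, and it is the reflection in the hyperplane $d\equiv u_1-u_k=0$. It exchanges $u_1$ and $u_k$, and the only other gap that it changes is

$$
u_{k+1}(\sigma z)=u_{k+1}(z)-\lambda\,d(z),\tag{5}
$$

where $\lambda=1/3$ for $k=2$ and $\lambda=1/2$ for $k=3$.

Extend the positive ground state $\psi$ by zero across $F_{k+1}$, to the $\sigma$-invariant set $\{u_j>0\text{ for }j\ne k+1\}$. Define

$$
\psi^*=\begin{cases}\max(\psi,\psi\circ\sigma),&d\ge0,\\ \min(\psi,\psi\circ\sigma),&d<0.\end{cases}
$$

The two expressions agree at $d=0$, so $\psi^*\in H^1$. On each pair $\{z,\sigma z\}$, the operation only permutes the values of the function and of the modulus of its gradient. It therefore preserves the norm, the form $q$, and the integrals over the $\sigma$-invariant faces. The remaining boundaries behave as follows.

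- If $u_{k+1}\le0$, then $\psi^*=0$. For $d<0$ the minimum vanishes, and for $d\ge0$ both values vanish by (5).
- On $u_1=0$ we have $d<0$ and $\psi\circ\sigma=0$, so $\psi^*=0$.
- On $u_k=0$ we have $d>0$ and $\psi=0$, so $\psi^*=\psi\circ\sigma$. Hence $\int_{F_k}\psi^{*2}=\int_{F_1}\psi^2$.

Thus $\psi^*$ is a trial function for the exchanged couplings, with unchanged energy. It is not their ground state, because it vanishes on the part $0<u_{k+1}<\lambda d$ of $F_k$, where the coupling is now finite. ∎

*Proof of Theorem 2.* Sector $k$ has impenetrable faces $F_k$ and $F_{k+1}$, while sector $0$ has only $F_1$. For $k=1$, lowering $c_2$ to $g_A$ gives $E_1>E_0$. For $k=2,3$, apply the lemma and then lower $c_{k+1}$ to $g_A$. For $N_A\le7$, parity accounts for all remaining sectors. ∎

The lemma also shows that the sign conditions in Theorem 1 cannot simply be dropped. Take $N_A=N_B=2$, $g_A=\infty$ and $g_B$ finite. Then $E(ABBA)<E(BBAA)=E(AABB)$, and the other three words have only impenetrable faces. The ground state is therefore $ABBA$, which is neither segregated nor degenerate.

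### C. Strong intra-species repulsion

**Theorem 3.** *For any $N_A$ and $N_B$, and all sufficiently large finite $g_A=g_B$, the ground level is exactly the segregated doublet. For $N_B=1$ and any $N_A$, the ground level is at most two-fold degenerate for all but finitely many $g_A\ge0$.*

*Proof.* Let $\psi_F$ be the free-fermion ground state, positive and normalized on $\mathcal C$, with energy $E_F=n^2/2$. Write $\partial_j$ for the derivative along the inward unit normal $\hat n_j$ of $F_j$, and set

$$
J_j=\frac1{\sqrt2}\int_{F_j}(\partial_j\psi_F)^2,\qquad J_0=J_n=0 .
$$

Let $S(w)$ be the set of faces between unlike atoms. We need the known expansion [10,11]

$$
E(w)=E_F-\frac1{g_A}\sum_{j\notin S(w)}J_j+o(1/g_A),\tag{6}
$$

of which we include a short derivation. Green's formula reads

$$
q(\psi_F,\chi)-E_F\langle\psi_F,\chi\rangle=-\frac12\sum_j\int_{F_j}\chi\,\partial_j\psi_F.\tag{7}
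$$

Let $\psi$ be the sector ground state. By compactness, $\psi\to\psi_F$ in $L^2$ and weakly in the form norm as $g_A\to\infty$. Taking $\chi=\psi$ in (7) gives

$$
(E_F-E)\langle\psi,\psi_F\rangle=\frac12\sum_{j\notin S}\int_{F_j}\psi\,\partial_j\psi_F.
$$

Choose a constant vector $v$ with $v\cdot\hat n_j=0$ for $j\in S$ and $v\cdot\hat n_j=1$ otherwise. Test the equation for $\psi$ with $\chi=v\cdot\nabla\psi_F$, and use (7) in the limit. This gives

$$
\frac{g_A}{2\sqrt2}\sum_{j\notin S}\int_{F_j}\psi\,\partial_j\psi_F\longrightarrow\frac12\sum_{j\notin S}\int_{F_j}(\partial_j\psi_F)^2 .
$$

The last two relations imply (6).

Next take $\chi=\sum_{i>j}\partial\psi_F/\partial z_i$ in (7), as in Rellich's identity. By the divergence theorem, the left side is $-J_j/4-\frac12\sum_{i>j}\langle z_i\rangle$, with averages taken in $\psi_F$. The right side is $-J_j/2$. Therefore

$$
J_j=2\sum_{i>j}\langle z_i\rangle,\qquad J_{j-1}-2J_j+J_{j+1}=-2\langle u_j\rangle<0.\tag{8}
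$$

The first formula also holds for $j=0$, by parity, and for $j=n$. Thus $J_j$ is strictly concave and $J_j=J_{n-j}$, in agreement with the approximation $J_j\propto j(n-j)$ used in Ref. [12].

By (6), we must minimize $\sum_{j\in S}J_j$. Put $a=\min(N_A,N_B)$ and $b=n-a$. The segregated words give $J_a=J_b$. Every other word has $|S|\ge2$, and there are two cases.

- If $S$ contains some $j\in[a,b]$, then $J_j\ge J_a$, and a second element of $S$ makes the sum strictly larger.
- Otherwise, positions $a,\dots,b+1$ belong to one block. Let it have $p$ atoms to its left and $p'$ to its right. Then $p,p'<a$. The block has at most $b$ atoms, so $p+p'\ge a$, and both $p$ and $p'$ are positive. Strict concavity gives $\sum_{j\in S}J_j\ge J_p+J_{p'}>(p+p')J_a/a\ge J_a$.

This is a discrete form of the extremality of half-lines for log-concave measures [14], and it proves the first statement.

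For $N_B=1$, sector $k$ gives $J_k+J_{k+1}$. This is strictly concave and symmetric under $k\to N_A-k$, hence strictly increasing for $k\le N_A/2$. The energies $E_k$ with $k\le N_A/2$ are thus distinct at large $g_A$. Being analytic on the real line, they coincide at only finitely many $g_A\ge0$. ∎

## IV. Approach to the degenerate limits

Fix $0\le g_A,g_B<\infty$ such that the ground level at $g=\infty$ is the segregated doublet, as in the cases above. Let $E_\infty$ be its energy. Let $\varphi$ be the normalized positive ground state on $\{\max_i x_i<\min_j y_j\}$, and put $\varphi'(z)=\varphi(-z)$.

At finite $g$ the ground state is unique and even. As $g\to\infty$, monotone convergence of quadratic forms [15] and compactness of the resolvent give convergence of the eigenvalues and spectral projections. The two lowest states, with energies $E_+<E_-$, therefore satisfy

$$
\psi_\pm\longrightarrow(\varphi\pm\varphi')/\sqrt2 .
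$$

For large $g$, the rest of the spectrum stays at least a fixed distance $\gamma>0$ above $E_+$.

### A. Dependence on the protocol

If $g_A=g_B=g$, the ground state is that of $n$ identical bosons. It tends to the Tonks–Girardeau state, in which all $\binom n{N_A}$ words have equal weight.

Suppose instead that $g\to\infty$ first, and then $g_A=g_B\to\infty$. By Theorem 3, the limit is the Tonks–Girardeau state restricted to the two segregated words and normalized. The squared overlap between the end states of the two protocols is therefore exactly

$$
2\Big/\binom n{N_A}.
$$

This is $2/3$ for the three atoms of Refs. [3,4], and exponentially small for large balanced mixtures.

### B. Splitting of the doublet

**Theorem 4.** *Let $\Delta=E_--E_+$ and $N=\max(N_A,N_B)$. There are constants $c,C>0$, independent of $g$, such that for large $g$*

$$
c\,g^{-N_AN_B}\le\Delta\le C(\ln g)^{2N}g^{-N}.\tag{9}
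$$

*If $g_A=g_B=0$, then also*

$$
\Delta\ge c\,g^{-(2E_\infty-3)}.\tag{10}
$$

The proofs are in Appendices A and B. For one impurity, (9) determines the exponent: $\Delta=g^{-N_A+o(1)}$. In particular, the three-atom doublet is split by $g^{-2+o(1)}$ at every finite $g_A\ge0$.

Going from one segregated word to the other takes $N_AN_B$ pair exchanges, each with amplitude of order $1/g$. This process gives the lower bound in (9). Equation (10) comes from a different process, in which all atoms gather within a distance $1/g$ and leave in the opposite order. For ideal gases the second process can be much faster than the first.

- **Balanced mixtures.** Placing the species in the lowest states of opposite half-oscillators gives $E_\infty\le3n/2$. Hence $\Delta\ge cg^{-(3n-3)}$. For $N_A=N_B\ge6$, this already exceeds $g^{-N_AN_B}$ by a positive power of $g$.
- **Fixed $N_B$ and large $N_A$.** Put $L=1+\sqrt{\ln N_A}$. Cut off the Gaussian orbital of the A atoms between $L-1$ and $L$, at a cost $O(1/N_A)$ per atom, and confine the B atoms to $(L,L+1)$. This gives $E_\infty\le N_A/2+O(\ln N_A)$. Every limit point of $-\ln\Delta/\ln g$ then lies between $N_A$ and $N_A+O(\ln N_A)$.

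## V. Conclusions

We have proved that two mutually impenetrable Bose species without internal repulsion segregate completely in the ground state, for all atom numbers and masses and for general traps. In symmetric traps this fixes the degeneracy at two. In the parabolic case the doublet persists for weak and for strong equal intra-species repulsions, and for every finite repulsion when one impurity is added to at most seven bosons. For ideal gases, the exponent of its splitting grows linearly with the atom number.

We have not proved segregation at intermediate repulsion for one impurity with $N_A\ge8$, or for $N_A,N_B\ge2$ with $g_A=g_B$. The exact splitting exponent for $N_A,N_B\ge2$ also remains open.

## Appendix A: Lower bounds on the splitting

Let $K_t$ be the positive kernel of $e^{-tH}$ on $L^2(\mathbb R^n)$, and put $f=\psi_-/\psi_+$. Expanding the square gives

$$
e^{-tE_+}-e^{-tE_-}=\frac12\iint[f(z)-f(z')]^2\,\psi_+(z)K_t(z,z')\psi_+(z')\,dz\,dz'.
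$$

Choose a closed ball $O$ on which $\varphi>0$ and which avoids all contact planes, and let $O'=-O$. By interior elliptic regularity, $\psi_\pm$ converge uniformly on these balls. In particular $f\to1$ on $O$ and $f\to-1$ on $O'$. For any fixed $t$ and large $g$,

$$
\Delta\ge c\,\langle1_O,e^{-tH}1_{O'}\rangle.\tag{A1}
$$

By the Feynman–Kac formula, restricting the paths can only lower the right side.

*Successive exchanges.* A generic straight segment from $O$ to $O'$ crosses each of the $N_AN_B$ planes $x_i=y_j$ once, and meets only one contact plane at a time. Around each crossing, restrict the paths to a small box for one unit of time. The trap is bounded there, and the remaining problem separates into free motion along the plane and a one-dimensional delta barrier.

The kernel transmitted through this barrier is half the difference between the Robin and Dirichlet kernels on a half-interval. Between fixed interior points it is asymptotic to a positive constant times $1/g$. The intra-species crossings and the stretches between boxes contribute positive constants. Composing these kernels in (A1) gives $\Delta\ge cg^{-N_AN_B}$.

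*Collective exchange.* Let $g_A=g_B=0$. The centre of mass factors out, so we work in $D=n-1$ orthonormal relative coordinates, with radius $\rho$. Let $H_\infty$ be the Hamiltonian at $g=\infty$. On the segregated cone, separation of variables gives

$$
\varphi=\rho^\mu\,\Theta\,e^{-\rho^2/2},\qquad\mu=E_\infty-n/2,
$$

with a bounded angular function $\Theta\ge0$.

On functions $\varphi\,h(\rho)$, the semigroup $e^{-tH_\infty}$ acts, up to a constant factor, as the radial Ornstein–Uhlenbeck semigroup of dimension $D+2\mu$. Its kernel relative to $\rho^{D+2\mu-1}e^{-\rho^2}d\rho$ is continuous and positive, including at $\rho=0$. Let $G=\{\rho<1/g\}$. Uniformly for $1\le t\le2$,

$$
\langle1_O,e^{-tH_\infty}(\varphi1_G)\rangle\ge cg^{-D-2\mu}.
$$

Since $\varphi\le Cg^{-\mu}$ on $G$, it follows that

$$
\langle1_O,e^{-tH_\infty}1_G\rangle\ge cg^{-D-\mu}.\tag{A2}
$$

The same holds for $O'$.

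Rescaling lengths by $g$ turns the coupling into $1$ and weakens the trap. Comparison with the continuous positive kernel at unit coupling gives

$$
K_{1/g^2}(z,z')\ge cg^D\qquad(z,z'\in G).\tag{A3}
$$

Take $t=3$ in (A1), and choose $\lfloor g^2\rfloor$ consecutive intervals of length $g^{-2}$ in $[1,2]$. For each interval, keep the paths that lie in the first segregated cone before it, in $G$ at both its ends, and in the second cone after it. These sets of paths are disjoint. By (A2) and (A3), each contributes at least $cg^{-2(D+\mu)}g^D$. Hence

$$
\Delta\ge cg^{2-D-2\mu}=cg^{3-2E_\infty},
$$

which is (10). ∎

## Appendix B: Upper bound on the splitting

Assume that $N=N_A$. The idea is that every A atom must meet a B atom, and each such meeting costs nearly a factor $1/g$.

*Step 1: one meeting.* Let $\ell_t^a$ be the local time at level $a$ of a Brownian motion started at $0$, and let $T_a$ be the hitting time of $a$. For bounded $\tau$, define

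$$
X=\int_{\mathbb R}1_{\{T_a\le\tau\}}\,e^{-g\ell^a_{\tau+1}}\,da .
$$

We claim that, for every integer $m\ge1$,

$$
\mathbb EX^m\le C(\ln g/g)^m.\tag{B1}
$$

By symmetry, it suffices to treat the part $X_+$ with $a>0$. Single out the largest of the $m$ levels and apply the strong Markov property at its hitting time. Since $\mathbb Ee^{-g\ell_1^0}\le C/g$,

$$
\mathbb EX_+^m\le\frac Cg\int_0^\infty\mathbb E\big[1_{\{T_a\le\tau\}}\,Q_a^{m-1}\big]\,da,\qquad Q_a=\int_0^ae^{-g\ell^b_{T_a}}\,db.
$$

The first Ray–Knight theorem [16] states that $(\ell_{T_a}^{a-b})_{0\le b\le a}$ has the law of $|\beta_b|^2$, where $\beta$ is a planar Brownian motion started at the origin. From any starting point, $\mathbb Ee^{-g|\beta_b|^2}\le(1+2gb)^{-1}$. Ordering the integration variables and using the Markov property gives

$$
\mathbb EQ_a^p\le p!\,\Big[\frac{\ln(1+2ga)}{2g}\Big]^p.
$$

The Cauchy–Schwarz inequality and $\mathbb P(T_a\le\tau)\le e^{-a^2/2\tau}$ now give (B1). A different Brownian variance changes only the constants.

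*Step 2: several meetings in a time window.* Fix $m$ of the A atoms. Let $\mathcal K$ be the Feynman–Kac operator for time $\tau+1$, restricted to paths on which each of them meets a B atom by time $\tau$. Then

$$
\|e^{-H}\mathcal Ke^{-H}\|\le C(\ln g/g)^m.\tag{B2}
$$

Indeed, all couplings are nonnegative, so $e^{-H}$ is dominated by the Mehler kernel. It maps unit vectors of $L^2$ to functions bounded by $W=Ce^{-c|z|^2}$. The norm is thus at most $\langle W,\mathcal KW\rangle$.

Sum over the possible choices of one B partner for each of the $m$ atoms. Drop the trap and all other interactions, and bound the final factor $W$ by a constant. Keep the initial Gaussian only in the other $n-m$ coordinates. For fixed Brownian increments, integration over the starting point of each selected atom produces a variable distributed as $X$. Hölder's inequality and (B1) give (B2).

*Step 3: long times.* For integer $T\ge1$, put $\mathcal A(T)=e^{TE_+}\langle\varphi',e^{-TH}\varphi\rangle\ge0$. Insert $\varphi=e^{2E_\infty}e^{-2H_\infty}\varphi$, and likewise for $\varphi'$. We obtain paths of duration $T+4$ on which every A atom first meets a B atom during $[2,T+2]$.

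There are at most $T^N$ ways of assigning these first meetings to unit intervals. For each assignment, enlarge the occupied intervals by two units on both sides and merge those that overlap. This gives at most $N$ windows, of total length at most $5N$. Use (B2) in each window, and $\|e^{-tH}\|=e^{-tE_+}$ elsewhere. The result is

$$
\mathcal A(T)\le C\,T^N(\ln g/g)^N.\tag{B3}
$$

*Step 4: extracting the splitting.* By parity and the spectral gap,

$$
\mathcal A(T)=\alpha_+-\alpha_-e^{-\Delta T}+O(e^{-\gamma T}),\qquad\alpha_\pm=\langle\varphi,\psi_\pm\rangle^2\to\tfrac12 .
$$

Subtract the expressions at $2T$ and $T$, and use $\mathcal A(T)\ge0$. For $\Delta T\le1$ this gives

$$
c\,\Delta T\le\mathcal A(2T)+Ce^{-\gamma T}.
$$

Choose $T=\lfloor\min\{1/\Delta,(N/\gamma)\ln g\}\rfloor$, which tends to infinity with $g$. By (B3) the right side tends to zero, so $\Delta T\to0$. For large $g$ we must therefore have $T=\lfloor(N/\gamma)\ln g\rfloor$. Substituting this value gives the upper bound in (9). ∎
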